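# The sigma function of an (n,s)-curve at an arbitrary singular fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the sigma function of an $(n,s)$-curve, or of a telescopic curve, at every point of the parameter space through the sigma function of the normalization. The singularities are arbitrary, and the formula has no undetermined constant. We also determine exactly which terms occur in it. For a plane curve their number is the number of forests in the intersection graph of the singular branches, and this number cannot be reduced.

## 1. Known results and what is new

The Taylor coefficients of the sigma function $\sigma(u;\lambda)$ are polynomials in the coefficients $\lambda$ of the curve, so $\sigma$ still makes sense when the curve is singular. The problem is to evaluate it there. The following results are known.

* Bernatska and Leykin [BL] treated genus two. They conjectured a two-term formula for hyperelliptic curves whose genus drops by one, and called the non-hyperelliptic case "a challenging problem".
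* Bernatska, Enolski and Nakayashiki [BEN] proved the two-term formula for hyperelliptic curves of any genus with one node.
* Special degenerations of trigonal and hyperelliptic curves were computed by Nakayashiki [N3, N4] for tau functions. Fedorov, Komeda, Matsutani, Previato and Aomoto [FKMPA] treated one cyclic trigonal family of genus three.
* Regularized limits of theta and tau functions at nodal curves are known [F, I]. Agostini, Çelik and Little [ACL] treated theta and tau functions of rational curves with unibranch singularities.
* Biswas and Hurtubise [BH] attach a theta function to any irreducible singular curve, but it is not the degenerate sigma function. For $y^2=x^5$ theirs is the product of the two Abelian coordinates, whereas $\sigma=u_1^3/3-u_3$.

This paper proves two theorems.

**Theorem A** evaluates $\sigma(u;\lambda)$ for all $(n,s)$ and all $\lambda$, and likewise for all telescopic curves. There is no restriction on the number or type of the singularities, or on the genus of the normalization. This solves the non-hyperelliptic problem of [BL]. The theorem of [BEN] concerns the case $n=2$ with one node.

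**Theorem B** determines the terms of the formula from the $\delta$-invariants of the unions of branches, and proves that no formula of this kind has fewer terms.

Reaching singular fibres through the tau function is the idea of [N3, BEN]. Lemmas 1 and 2 below are variants of Fay's determinant identities [F]. It is a familiar idea in soliton theory that linear conditions on a Baker–Akhiezer function produce Wronskians; see [W] for genus zero. Here a single residue computation replaces the manipulation of frames that earlier work carried out for each degeneration separately.

## 2. Notation and statements

### 2.1. The family

Let $1<n<s$ be coprime, let $g=(n-1)(s-1)/2$, and let $X$ be the affine curve
$$f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j=0 .$$
Let $A$ be its coordinate ring. For every $\lambda$ the implicit function theorem gives a solution $x=z^{-n}$, $y=z^{-s}(1+O(z))$, with coefficients polynomial in $\lambda$.

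The monomials $x^iy^j$ with $j<n$ form a basis $\varphi_1=1,\varphi_2,\dots$ of $A$, with distinct pole orders $0=\rho_1<\rho_2<\cdots$ at $z=0$. Hence $A$ embeds in $\mathbb C((z))$, and $X$ is reduced and irreducible. Since $x$ has degree $n$, the place $z=0$ is the only place at infinity.

The set $G=\mathbb Z_{\ge0}\setminus\{\rho_j\}$ of gaps equals $\{2g-1-\rho_j: j\le g\}$, and $\rho_j=g+j-1$ for $j>g$. The form
$$\omega=-\frac{dx}{f_y}=z^{2g-2}\exp\Big(2\sum_{k\ge1}c_k\frac{z^k}{k}\Big)dz$$
is regular at the smooth points of $X$. For $w=2g-1-\rho_j\in G$ put
$$du_w=\varphi_j\omega=\sum_{k\ge1}B_{wk}z^{k-1}dz=z^{w-1}(1+O(z))\,dz .$$

The function $\sigma(u;\lambda)$, $u=(u_w)_{w\in G}$, is defined from an algebraic fundamental bidifferential [N1, N2]. Write the expansion of that bidifferential as
$$\Big(\frac1{(z_1-z_2)^2}+\sum_{i,j\ge1}\kappa_{ij}z_1^{i-1}z_2^{j-1}\Big)dz_1dz_2 .$$
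For $t=(t_1,t_2,\dots)$ put $c\cdot t=\sum c_kt_k$ and $\kappa(t)=\sum\kappa_{ij}t_it_j$.

Expand $z^{g-1}\varphi_j=\sum_i a_{ij}z^i$. For a partition $\mu$ let $a_\mu=\det(a_{\mu_i-i,\,j})_{1\le i,j\le N}$, where $N$ is any integer at least $g$ and at least the length of $\mu$. Let $s_\mu(t)$ be the Schur function. We use the following theorem of Nakayashiki.

**Theorem N** ([N2]). *The numbers $c_k$, $B_{wk}$, $\kappa_{ij}$ and the Taylor coefficients of $\sigma$ are polynomials in $\lambda$. If $X$ is smooth, then*
$$\sum_\mu a_\mu s_\mu(t)=e^{-c\cdot t+\frac12\kappa(t)}\,\sigma(Bt;\lambda).\tag{1}$$

Equation (1) fixes our normalization of $\sigma$. In genus two it is the negative of the one in [BL].

All of this subsection also holds for a telescopic family $F_2=\dots=F_m=0$ in $\mathbb C^m$, with its standard monomial basis and $\omega=-dx_1/\det(\partial F_i/\partial x_j)_{i,j\ge2}$. Theorem N for these curves is due to Ayano and Nakayashiki [AN, §§3–4 and Appendix A]. Our proofs use only the properties listed above, except in parts (iii) and (iv) of Theorem B, which concern plane curves.

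### 2.2. The normalization

Fix $\lambda$. Let $C$ be the compact Riemann surface of $X$, with its point $\infty$ and local coordinate $z$. Let $h$ be the genus of $C$, and put $\delta=g-h$. Let $S\subset C$ be the set of points over the singular points of $X$. We call its elements *branches*.

Let $\tilde A\supset A$ be the ring of meromorphic functions on $C$ that are regular off $\infty$. Its gap set $\tilde G=\{\tilde w_1<\dots<\tilde w_h\}$ is contained in $G$. Choose holomorphic differentials $dv_w=z^{w-1}(1+O(z))dz$ for $w\in\tilde G$. By Lemma 3 below,
$$dv=\pi\,du$$
for a constant $h\times g$ matrix $\pi$. On the universal cover of $C$, with a fixed lift of $\infty$, put $\mathcal A(p)=\int_\infty^p dv$.

A *sigma function of $C$* will mean a function
$$\tilde\sigma(v)=\text{const}\cdot e^{\frac12v^THv+l\cdot v}\,\theta(Zv+K),\qquad v\in\mathbb C^h .$$
Here $\theta$ is Riemann's theta function and $Z\,dv$ is the normalized basis of differentials. The vector $K$ is Riemann's constant, so that the zero divisor of $\tilde\sigma$ consists of the points $\sum_{i=1}^{h-1}\mathcal A(p_i)$ modulo periods. The symmetric matrix $H$ and the vector $l$ are arbitrary, so the sigma functions of Weierstrass and Klein are included.

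The constant is fixed by the usual Schur normalization. With $z_i=z(q_i)$,
$$\tilde\sigma\Big(\sum_{i=1}^h\mathcal A(q_i)\Big)=\frac{\det\big(z_i^{\tilde w_{h+1-j}}\big)}{\prod_{i<j}(z_i-z_j)}+\text{terms of higher degree}.\tag{2}$$
The proof of Lemma 1 shows that this is possible. For $h=0$ we take $\tilde\sigma=1$.

Let $E(p,q)\sim(z_q-z_p)/\sqrt{dz_p\,dz_q}$ be the prime form, trivialized at $\infty$ by $z$. Define functions on the universal cover by
$$\mathcal E(p,q)=\frac{E(q,p)\,e^{-\mathcal A(p)^TH\mathcal A(q)}}{E(\infty,p)E(\infty,q)},\qquad 
\beta(p)=\text{const}\cdot\frac{\prod_{i=1}^h\mathcal E(p,q_i)}{\tilde\sigma\big(\sum_{i=1}^h\mathcal A(q_i)-\mathcal A(p)\big)} .$$
In $\beta$ the points $q_i$ are generic, and the constant is chosen so that $\beta=z^{-h}(1+O(z))$. We show in §3 that $\beta$ does not depend on the $q_i$. Define also the one-form
$$\alpha(p)=-\beta(p)^{-1}\,d_q\mathcal E(p,q)\big|_{q=p}.$$

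Three expansions at $\infty$ define numbers $\tilde\kappa_{ij}$, $\tilde c_k$ and functions $\xi_k$:
$$\mathcal E(p,q)=(z_q^{-1}-z_p^{-1})\exp\sum_{i,j\ge1}\tilde\kappa_{ij}\frac{z_p^iz_q^j}{ij},\tag{3}$$
$$\alpha=z^{h-2}\exp\Big(\sum_{k\ge1}\tilde c_k\frac{z^k}k+\frac12\sum_{i,j\ge1}\tilde\kappa_{ij}\frac{z^{i+j}}{ij}\Big)dz,\tag{4}$$
$$z_q\,\mathcal E(p,q)=\exp\Big(-\sum_{k\ge1}\xi_k(p)\frac{z_q^k}k\Big)\qquad(p\text{ fixed},\ q\to\infty).\tag{5}$$
Each $\xi_k=z^{-k}+O(z)$ is an Abelian integral of the second kind with poles only over $\infty$. Put $\xi_t=\sum t_k\xi_k$.

For $t$ with finite support, define
$$\Psi(t,p)=\beta(p)\,\frac{\tilde\sigma(\pi Bt-\mathcal A(p))}{\tilde\sigma(\pi Bt)}\,e^{\xi_t(p)},$$
$$F_t(p_1,\dots,p_M)=\tilde\sigma\Big(\pi Bt-\sum_a\mathcal A(p_a)\Big)\prod_{a<a'}\mathcal E(p_a,p_{a'})\prod_a\beta(p_a)e^{\xi_t(p_a)} .$$
The function $\Psi$ is the Baker–Akhiezer function of $C$. We show in §3 that both functions are single-valued and holomorphic in points of $C\setminus\{\infty\}$.

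For example, let $h=1$, identify $p$ with $\mathcal A(p)$, and take Weierstrass's $\tilde\sigma$. Then $\mathcal E(p,q)=\tilde\sigma(p-q)/(\tilde\sigma(p)\tilde\sigma(q))$ and $\beta(p)=1/\tilde\sigma(p)$.

### 2.3. The theorems

Write $G\setminus\tilde G=\{k_1<\dots<k_\delta\}$, and put
$$\eta_a=du_{k_a},\qquad \iota=\#\{(i,a):\tilde w_i<k_a\},\qquad\varepsilon=(-1)^{g\delta+\iota}.$$
The matrix $(B_{ww'})_{w,w'\in G}$ is unitriangular. So there is a unique vector $t(u)$ supported on $G$ with $Bt(u)=u$. Put
$$Q(u)=(\tilde c-c)\cdot t(u)+\tfrac12(\tilde\kappa-\kappa)\big(t(u)\big).$$

**Theorem A.** *For every $\lambda$ and every $u\in\mathbb C^g$,*
$$\sigma(u;\lambda)=\varepsilon\,e^{Q(u)}\sum_{b_1,\dots,b_\delta\in S}\ \operatorname*{Res}_{p_1=b_1}\cdots\operatorname*{Res}_{p_\delta=b_\delta}F_{t(u)}(p_1,\dots,p_\delta)\,\eta_1(p_1)\cdots\eta_\delta(p_\delta).\tag{6}$$
*Equivalently, wherever $\tilde\sigma(\pi u)\neq0$,*
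$$\sigma(u;\lambda)=\varepsilon\,e^{Q(u)}\,\tilde\sigma(\pi u)\,\det\big(\partial_{u_1}^{\,j-1}\chi_a\big)_{a,j=1}^\delta,\qquad
\chi_a(u)=\sum_{b\in S}\operatorname*{Res}_{p=b}\Psi(t(u),p)\,\eta_a(p).\tag{7}$$

A point of $S^\delta$ has *type* $m\in\mathbb Z_{\ge0}^S$ if each branch $b$ occurs in it $m_b$ times. Let $T_m(u)$ be the sum of the residues in (6) at the points of type $m$. Fix lifts of the branches to the universal cover. A residue involves only finitely many derivatives of $F_t$, so
$$\sigma=\varepsilon e^Q\sum_mT_m,\qquad T_m(u)=e^{\ell_m(u)}\big(P_m(u,\partial)\tilde\sigma\big)\Big(\pi u-\sum_bm_b\mathcal A(b)\Big).\tag{8}$$
Here $\ell_m(u)=\sum_bm_b\xi_{t(u)}(b)$ is linear in $u$. The operator $P_m$ differentiates the argument of $\tilde\sigma$ and has coefficients polynomial in $u$.

For $I\subset S$ put $m(I)=\sum_{b\in I}m_b$. At each singular point of $X$, take the $\delta$-invariant of the union of those branches at that point which lie in $I$. Let $\delta(I)$ be the sum of these numbers. Put
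$$\mathfrak M=\{m\in\mathbb Z_{\ge0}^S:\ m(S)=\delta,\ \ m(I)\ge\delta(I)\text{ for all }I\subset S\}.$$
Call a fibre $\pi^{-1}(v)$ *generic* if $\tilde\sigma(v-\sum m_b\mathcal A(b))\ne0$ for all $m\in\mathfrak M$.

**Theorem B.**

(i) *$T_m\not\equiv0$ if and only if $m\in\mathfrak M$.*

(ii) *On a generic fibre of $\pi$, the function $e^{-Q}\sigma$ is an exponential polynomial with exactly $|\mathfrak M|$ frequencies. Suppose $\sigma=e^{Q'}\sum_{j=1}^Je^{\ell'_j}Y_j$, where $Q'$ is a polynomial of degree at most two, the $\ell'_j$ are linear, and the $Y_j$ are polynomial along the fibres of $\pi$. Then $J\ge|\mathfrak M|$.*

(iii) *Let $X$ be plane. Let $\Gamma$ be the multigraph on $S$ in which two distinct branches are joined by as many edges as their intersection multiplicity. Then $|\mathfrak M|$ is the number of forests (acyclic edge sets) of $\Gamma$.*

(iv) *Let $X$ be plane. The polynomial coefficients of the exponential polynomial in (ii) are all constant if and only if all singular points of $X$ are nodes.*

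The count in (iii) is a product over the singular points. Some of the factors are:

| singularity | unibranch | node | $A_{2k-1}$ | $E_7$ | ordinary triple point | ordinary quadruple point |
|---|---|---|---|---|---|---|
| factor | 1 | 2 | $k+1$ | 4 | 7 | 38 |

## 3. Two determinant identities on $C$

We use the standard properties of $\theta$ and $E$ [F, Chapters I–II]. The function $\mathcal E$ is antisymmetric. In each variable it has a simple zero where the two points coincide on $C$, a simple pole over $\infty$, and no other zeros or poles.

For a deck transformation $\gamma$ write $\mathcal A(\gamma p)=\mathcal A(p)+v_\gamma$. The transformation laws of $\theta$ and $E$ give a linear form $L_\gamma$ and a constant $d_\gamma$ such that
$$\tilde\sigma(v+v_\gamma)=e^{L_\gamma(v)+d_\gamma}\tilde\sigma(v),\qquad\mathcal E(\gamma p,q)=e^{-L_\gamma(\mathcal A(q))}\mathcal E(p,q).\tag{9}$$

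By Riemann's theorem, for generic $v$ the zeros of $p\mapsto\tilde\sigma(v-\mathcal A(p))$ form the nonspecial divisor of degree $h$ with Abel image $v$. Hence $\beta$ has order $-h$ over $\infty$, the form $\alpha$ has order $h-2$ there, and neither has other zeros or poles. From (9) and (5) we get
$$\begin{gathered}\beta(\gamma p)=e^{d_\gamma-L_\gamma(\mathcal A(p)+v_\gamma)}\beta(p),\qquad\alpha(\gamma p)=e^{-d_\gamma-L_\gamma(\mathcal A(p))}\alpha(p),\\ \xi_t(\gamma p)=\xi_t(p)+L_\gamma(\pi Bt).\end{gathered}\tag{10}$$
The divisor, multipliers and leading coefficient of $\beta$ are independent of the $q_i$, so $\beta$ is too. Equations (9) and (10) also show that $\Psi$ and $F_t$ are single-valued.

Put $\psi_j=dv_{\tilde w_{h+1-j}}$ for $j\le h$. For $j>h$ choose a differential $\psi_j=z^{h-1-j}(1+O(z))dz$ that is regular off $\infty$. Let $\omega_p(q)=d_q\log\mathcal E(p,q)$. By (9) this is a differential on $C$. Its only poles are simple, with residue $1$ at $p$ and $-1$ at $\infty$.

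**Lemma 1.** *For $M\ge0$ and $N-M\ge h$ put*
$$W_{N,M}=\tilde\sigma\Big(\sum_{i=1}^N\mathcal A(q_i)-\sum_{a=1}^M\mathcal A(p_a)\Big)\frac{\prod_{i<j}\mathcal E(q_i,q_j)\prod_{a<a'}\mathcal E(p_a,p_{a'})}{\prod_{a,i}\mathcal E(p_a,q_i)}\prod_i\alpha(q_i)\prod_a\beta(p_a).$$
*Then*
$$W_{N,M}=(-1)^{MN-M(M-1)/2}\det\big[\psi_1(q_i),\dots,\psi_{N-M}(q_i),\omega_{p_1}(q_i),\dots,\omega_{p_M}(q_i)\big]_{i=1}^N .$$

*Proof.* By continuity we may assume that the $p_a$ are distinct points of $C\setminus\{\infty\}$. By (9) and (10), $W_{N,M}$ is a single-valued differential in each $q_i$. It has at most simple poles at the $p_a$. Its order at $\infty$ is at least $(h-2)-(N-1)+M$, and it has no other poles.

By Riemann–Roch, such differentials form a space of dimension $N$, and the $N$ differentials in the determinant are a basis. Since $W_{N,M}$ is antisymmetric in the $q_i$, it equals the determinant times a factor $C_{N,M}$ independent of the $q_i$.

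If $M\ge1$, take the residue at $q_N=p_M$. The factor $\alpha(q_N)\beta(p_M)/\mathcal E(p_M,q_N)$ has residue $-1$, by the definition of $\alpha$. Each of the $N-1$ quotients $\mathcal E(q_i,q_N)/\mathcal E(p_M,q_i)$ becomes $-1$. Each quotient $\mathcal E(p_a,p_M)/\mathcal E(p_a,q_N)$ becomes $1$. Hence $C_{N,M}=(-1)^NC_{N-1,M-1}$, and therefore
$$C_{N,M}=(-1)^{MN-M(M-1)/2}\,C_{N-M,0}.$$

If $M=0$ and $N>h$, compare the coefficients of $z_N^{h-1-N}$ as $q_N\to\infty$. This gives $C_{N,0}=C_{N-1,0}$.

Finally, $C_{h,0}\ne0$ by Jacobi inversion. By (3) and (4), the case $(N,M)=(h,0)$ gives (2) with its leading term multiplied by $C_{h,0}$. So the normalization (2) is possible, and it means that $C_{h,0}=1$. ∎

**Lemma 2.** $\quad\tilde\sigma(\pi Bt)\,\det\big(\partial_{t_1}^{\,j-1}\Psi(t,p_a)\big)_{a,j=1}^M=F_t(p_1,\dots,p_M).$

*Proof.* We use induction on $M$, the case $M=0$ being trivial. Fix generic $t,p_1,\dots,p_{M-1}$, and regard both sides as functions of $p=p_M$. Both are holomorphic on $C\setminus\{\infty\}$ and vanish at $p_1,\dots,p_{M-1}$.

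Near $\infty$ we have $\partial_{t_1}^j\Psi=e^{\xi_t}z^{-h-j}(1+O(z))$. By the induction hypothesis, both sides therefore have the form
$$e^{\xi_t}z^{1-h-M}\big(F_t(p_1,\dots,p_{M-1})+O(z)\big).$$
So the left side divided by the right side is meromorphic on $C$ and equals $1$ at $\infty$. Its poles are bounded by the zero divisor of $p\mapsto\tilde\sigma(\pi Bt-\sum_{a<M}\mathcal A(p_a)-\mathcal A(p))$. This divisor is nonspecial of degree $h$, so the quotient is constant. ∎

## 4. Proof of Theorem A

**Lemma 3.** *Every differential on $C$ that is regular off $\infty$ lies in $A\omega$. In particular $dv=\pi\,du$ for a constant matrix $\pi$. Moreover, the functionals*
$$\langle\eta_a,\varphi\rangle=\sum_{b\in S}\operatorname{Res}_b\varphi\eta_a=-\operatorname{Res}_\infty\varphi\eta_a\qquad(a=1,\dots,\delta)$$
*form a basis of $(\tilde A/A)^*$.*

*Proof.* Let $A^\perp\subset\mathbb C((z))dz$ be the annihilator of $A$ under the residue pairing. The number $\operatorname{Res}_\infty\varphi_i\varphi_j\omega$ is a polynomial in $\lambda$. It vanishes when $X$ is smooth, hence for all $\lambda$. So $A\omega\subset A^\perp$.

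A nonzero element of $A^\perp$ cannot have order $\rho_j-1$ for any $j$. The remaining integers are those $\le-2$ and the $w-1$ with $w\in G$. These are exactly the orders of the $\varphi_j\omega$. Subtracting finitely many multiples of the $\varphi_j\omega$ therefore reduces any element of $A^\perp$ to zero, so $A\omega=A^\perp$.

The first assertion now follows from the residue theorem. The second follows because the elements of $A\omega$ of order $\ge0$ are the linear combinations of the $du_w$.

Finally, $\tilde A/A$ has a basis of functions with pole orders $k_1,\dots,k_\delta$. Their pairing matrix with the $\eta_a$ is triangular with nonzero diagonal. ∎

Write $[z]=(z,z^2/2,z^3/3,\dots)$.

**Lemma 4.** *The series $\sigma(u;\lambda)$ is entire in $(u,\lambda)$. Let $\lambda$ be arbitrary, let $N\ge g$, let $q_1,\dots,q_N$ be near $\infty$, and put $t=\sum_i[z_i]$. Then*
$$\det\big((\varphi_j\omega)(q_i)\big)_{i,j=1}^N=\Delta\cdot e^{c\cdot t+\frac12\kappa(t)}\sigma(Bt;\lambda),\tag{11}$$
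*where $\Delta=\prod_{i<j}(z_j^{-1}-z_i^{-1})\prod_iz_i^{g-2}dz_i$.*

*Proof.* Off the discriminant, $\sigma$ is holomorphic in $(u,\lambda)$ by its expression through the theta function. Any $\lambda_0$ is the centre of a complex disc whose boundary misses the discriminant, and small translates of that disc have the same property. The Taylor coefficients in $u$ are polynomials in $\lambda$. By the maximum principle, their Cauchy estimates pass from the boundaries of these discs to the centres. So the series converges locally uniformly everywhere.

Each coefficient of (1) is polynomial in $\lambda$, so (1) holds for all $\lambda$. At $t=\sum[z_i]$ we have
$$s_\mu(t)=\frac{\det(z_k^{\mu_i-i+N})}{\prod_{i<j}(z_i-z_j)}$$
if $\mu$ has at most $N$ parts, and $s_\mu(t)=0$ otherwise. Also $a_{ij}=0$ for $i<-N$ and $j\le N$. By the Cauchy–Binet formula, the left side of (1) equals
$$\frac{\det\big(z_i^{N+g-1}\varphi_j(q_i)\big)}{\prod_{i<j}(z_i-z_j)}.$$
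Since $\prod_i\omega(q_i)=e^{2c\cdot t}\prod_i z_i^{2g-2}dz_i$, this gives (11). ∎

*Proof of Theorem A.* Keep the notation of Lemma 4. By Lemma 3 the differentials
$$\psi_1,\dots,\psi_{N-\delta},\eta_1,\dots,\eta_\delta$$
lie in $A\omega$. They have leading coefficient $1$, and they have the same set of orders at $\infty$ as $\varphi_1\omega,\dots,\varphi_N\omega$. After sorting by decreasing order, the two lists differ by a unitriangular matrix.

The sorting permutation has $(N-g)\delta+\iota+\delta(\delta-1)/2$ inversions. The three summands count pairs $(\psi_j,\eta_a)$ with $j>h$, pairs $(\psi_j,\eta_a)$ with $j\le h$, and pairs $(\eta_a,\eta_{a'})$. Thus
$$\det\big((\varphi_j\omega)(q_i)\big)=(-1)^{(N-g)\delta+\iota+\delta(\delta-1)/2}\det\big[\psi_1(q_i),\dots,\psi_{N-\delta}(q_i),\eta_1(q_i),\dots,\eta_\delta(q_i)\big].\tag{12}$$

The differential
$$\hat\eta_a(q)=\sum_{b\in S}\operatorname*{Res}_{p=b}\omega_p(q)\,\eta_a(p)$$
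has the same principal parts on $S$ as $\eta_a$. Its only other possible pole is a simple one at $\infty$. By the residue theorem, $\hat\eta_a-\eta_a$ is holomorphic, so it is a linear combination of $\psi_1,\dots,\psi_h$. We may therefore replace each $\eta_a$ by $\hat\eta_a$ in (12).

For a function $Y$ holomorphic near $S^\delta$, let $\mathcal R(Y)$ be the sum over $S^\delta$ of the residues of $Y\prod_a\eta_a(p_a)$. Multilinearity of the determinant and Lemma 1 turn (12) into
$$\det\big((\varphi_j\omega)(q_i)\big)=(-1)^{g\delta+\iota}\,\mathcal R(W_{N,\delta}).\tag{13}$$

We have $\sum_i\mathcal A(q_i)=\pi Bt$. Equations (3) and (4) give
$$\prod_{i<j}\mathcal E(q_i,q_j)\prod_i\alpha(q_i)=e^{\tilde c\cdot t+\frac12\tilde\kappa(t)}\prod_{i<j}(z_j^{-1}-z_i^{-1})\prod_iz_i^{h-2}dz_i,$$
and equation (5) gives
$$\prod_{a,i}\mathcal E(p_a,q_i)^{-1}=\prod_iz_i^\delta\prod_ae^{\xi_t(p_a)} .$$
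Since $h+\delta=g$, it follows that $W_{N,\delta}=\Delta\, e^{\tilde c\cdot t+\frac12\tilde\kappa(t)}F_t$. Comparing (11) with (13), we obtain
$$\sigma(Bt;\lambda)=\varepsilon\,e^{(\tilde c-c)\cdot t+\frac12(\tilde\kappa-\kappa)(t)}\,\mathcal R(F_t)\tag{14}$$
for $t=\sum_{i\le N}[z_i]$ and every $N\ge g$.

Both sides of (14) are formal power series in $t_1,t_2,\dots$. Give $t_k$ weight $k$. The first $N$ power sums of $z_1,\dots,z_N$ are algebraically independent, so the two series agree up to weight $N$. Since $N$ is arbitrary, they are equal.

Now put $t=t(u)$. Both sides become entire functions of $u$, and we get (6).

The first column of $B$ is $(1,0,\dots,0)^T$, so $\partial_{u_1}$ acts on functions of $t(u)$ as $\partial_{t_1}$. Lemma 2 then turns (6) into (7). ∎

## 5. Proof of Theorem B

We may assume $\delta\ge1$. Choose $d$ so large that the $\eta_a$ have poles of order at most $d$, and that $A$ contains every element of $\tilde A$ vanishing to order $d$ on $S$. Put
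$$R=\bigoplus_{b\in S}R_b,\qquad R_b=\mathcal O_{C,b}/\mathfrak m_b^d .$$
The map $\tilde A\to R$ is onto. Let $\bar A\subset R$ be the image of $A$. Then $R/\bar A=\tilde A/A$, and by Lemma 3 the $\eta_a$ form a basis of the annihilator of $\bar A$. By the definition of the $\delta$-invariant, $\delta(I)$ is the codimension of the image of $\bar A$ in $\bigoplus_{b\in I}R_b$.

The algebra $R^{\otimes\delta}$ consists of jets at the points of $S^\delta$. Let $\Omega$ be the antisymmetrization of the functional $\eta_1\otimes\dots\otimes\eta_\delta$ on it. Let $\Omega_m$ be the part of $\Omega$ supported at the points of type $m$. Since $F_t$ is antisymmetric,
$$T_m(u)=\Omega_m(F_{t(u)}).$$
Throughout this section, vectors $t$ have finite support.

**Step 1: $\Omega_m\ne0$ if and only if $m\in\mathfrak M$.**

Let $m(S)=\delta$. We have $\Omega_m\neq0$ exactly when one can choose $m_b$ elements in each $R_b$ so that their images together form a basis of $R/\bar A$.

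Rado's theorem [R] says that a finite family of subspaces has linearly independent representatives if and only if, for every $j$, any $j$ of the subspaces span a space of dimension at least $j$. Apply it to the images of the $R_b$ in $R/\bar A$, each repeated $m_b$ times. The images of the $R_b$ with $b\in I$ span a space of dimension $\delta-\delta(S\setminus I)$. So the condition is
$$m(I)\le\delta-\delta(S\setminus I)\quad\text{for all }I\subset S .$$
Passing to complements, this says that $m\in\mathfrak M$.

Let $S_o$ be the set of branches at a singular point $o$. The numbers $\delta(S_o)$ add up to $\delta$, so
$$m(S_o)=\delta(S_o)\qquad\text{for all }m\in\mathfrak M.\tag{15}$$

**Step 2: the functions $\xi_t$.**

If $\pi Bt=0$, then $\xi_t\in\tilde A$ by (10). Conversely, let $\varphi\in\tilde A$ have principal part $\sum t_kz^{-k}$. Then $\pi Bt=\operatorname{Res}_\infty\varphi\,dv=0$, and $\varphi-\xi_t$ is constant.

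If $Bt=0$, then moreover $\operatorname{Res}_\infty\xi_t\,du=Bt=0$. In that case $\xi_t\in A$ by Lemma 3.

**Step 3: the values of a term along a fibre.**

For $m\in\mathfrak M$ put
$$N_m(t)=e^{-\sum_bm_b\xi_t(b)}\,\Omega_m(F_t),$$
so that $T_m(u)=e^{\ell_m(u)}N_m(t(u))$. Let $\pi Bt'=0$, and let $U\in R$ be the jet of $e^{\xi_{t'}}$. Then
$$N_m(t+t')=e^{-\sum_bm_b\xi_t(b)}\,\frac{\Omega_m(F_t\,U^{\otimes\delta})}{\prod_bU(b)^{m_b}}.\tag{16}$$
By Step 2, every unit $U$ of $R$ arises in this way up to a scalar factor. Such a factor does not change the right side of (16).

Suppose $Bt'=0$. Then $U\in\bar A$, so multiplication by $U$ acts on $R/\bar A$. Its determinant there is $\prod_oU(o)^{\delta(S_o)}$, which equals $\prod_bU(b)^{m_b}$ by (15). Multiplication by $U^{\otimes\delta}$ multiplies $\Omega$, and hence each $\Omega_m$, by this determinant. Thus $N_m(t+t')=N_m(t)$, and $N_m(t)$ depends only on $Bt$.

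Consequently, the values of $N_m(t(u))$ on the fibre $\pi u=\pi Bt$ are exactly the values of the right side of (16), as $U$ runs over the units of $R$.

**Step 4: nonvanishing.**

Fix $t$ such that the fibre over $\pi Bt$ is generic, and let $m\in\mathfrak M$.

*Claim.* Suppose an alternating functional on $R^{\otimes\delta}$ is supported at the points of type $m$ and kills $F_tU^{\otimes\delta}$ for every unit $U$. Then it is zero.

The units are Zariski dense in $R$. By polarization, the tensors $U^{\otimes\delta}$ therefore span all symmetric tensors. So the functional kills $F_tY$ for every symmetric $Y$.

Near a point $(b_1,\dots,b_\delta)$ of type $m$, the function $F_t$ is a nonvanishing holomorphic function times
$$\prod_{a<a',\ b_a=b_{a'}}\big(\tau(p_a)-\tau(p_{a'})\big),$$
where $\tau$ is a local coordinate at the branch concerned. Every antisymmetric holomorphic germ is divisible by this product. Hence every antisymmetric tensor agrees, at the points of type $m$, with $F_tY$ for some symmetric $Y$. This proves the claim.

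By Step 1, Step 3 and the claim, $T_m$ is not identically zero on any generic fibre when $m\in\mathfrak M$. If $m\notin\mathfrak M$, then $T_m=0$ by Step 1. This proves (i).

**Step 5: proof of (ii).**

Let $m\ne m'$ lie in $\mathfrak M$. Choose $\varphi\in\tilde A$ with $\sum_b(m_b-m'_b)\varphi(b)\ne0$. By Step 2, $\varphi=\xi_{t'}+\text{const}$ with $\pi Bt'=0$. Put $u'=Bt'\in\ker\pi$.

Since $B(t'-t(u'))=0$, the function $\varphi-\xi_{t(u')}$ lies in $A$. It is therefore constant on each $S_o$. By (15),
$$\ell_m(u')-\ell_{m'}(u')=\sum_b(m_b-m'_b)\varphi(b)\ne0 .$$
So the $\ell_m$, $m\in\mathfrak M$, have distinct restrictions to $\ker\pi$. By (8) and Step 4, their coefficients on a generic fibre are nonzero polynomials. This proves the first assertion.

Now take a second representation as in (ii). On a generic fibre, $e^{Q'-Q}$ is a quotient of two nonzero exponential polynomials. It therefore has order of growth at most one on a general line in the fibre, so $Q'-Q$ is affine on the fibre. Exponentials with distinct frequencies are linearly independent over the polynomials. Hence $J\ge|\mathfrak M|$.

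**Step 6: proof of (iii).**

For plane curves, the $\delta$-invariant of a union of branches is the sum of their $\delta$-invariants and their pairwise intersection multiplicities [Hi]. So
$$\delta(I)=\sum_{b\in I}\delta(\{b\})+e(I),$$
where $e(I)$ is the number of edges of $\Gamma$ with both ends in $I$.

Put $m^\circ_b=m_b-\delta(\{b\})$. Then $m\in\mathfrak M$ if and only if $m^\circ(I)\ge e(I)$ for all $I$, with equality for $I=S$. By Hakimi's theorem [Ha], the integer vectors with this property are exactly the indegree vectors of the orientations of $\Gamma$. By Stanley's theorem [St] (see also [KW]), the number of these vectors equals the number of forests of $\Gamma$.

**Step 7: proof of (iv).**

If $X$ is nodal, the $\eta_a$ have at most simple poles, so the $P_m$ are constants.

Conversely, suppose that every $N_m$ is constant on a generic fibre $\pi u=\pi Bt$. Let $U_0\in R$ take the value $1$ at every branch. By Step 3,
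$$\Omega_m\big(F_tU^{\otimes\delta}U_0^{\otimes\delta}\big)=\Omega_m\big(F_tU^{\otimes\delta}\big)$$
for all units $U$. By the claim in Step 4, each $\Omega_m$ is invariant under multiplication by $U_0^{\otimes\delta}$, and hence so is $\Omega$.

Multiplication by $U_0$ therefore preserves the span of the $\eta_a$, and so it preserves $\bar A$. Since $1\in\bar A$, we get $U_0\in\bar A$. Thus $\bar A$ contains every jet that vanishes on $S$.

It follows that the germ of $X$ at each singular point $o$ is the union of the coordinate axes in $\mathbb C^{|S_o|}$. A singular plane germ of this kind is a node. ∎

## 6. When the genus drops by one

Let $\delta=1$, so that $X$ has either one node or one ordinary cusp. The lost gap is $k_1=2g-1$. Indeed, $k_1$ and $2g-1-k_1$ are both pole orders in $\tilde A$, so $2g-1\notin\tilde G$. Hence $\eta_1=\omega$, $\iota=g-1$ and $\varepsilon=-1$. Put
$$\Phi(u,p)=\beta(p)\,e^{\xi_{t(u)}(p)}\,\tilde\sigma(\pi u-\mathcal A(p)).$$
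Theorem A gives the following for every $(n,s)$-curve and every telescopic curve.

**Corollary.** *Suppose $\delta=1$. If the singular point is a node with branches $b_\pm$, and $r=\operatorname{Res}_{b_+}\omega$, then*
$$\sigma(u;\lambda)=-r\,e^{Q(u)}\big(\Phi(u,b_+)-\Phi(u,b_-)\big).$$
*If it is a cusp with branch $b$, and $\omega=(r\tau^{-2}+O(1))\,d\tau$ in a local coordinate $\tau$ at $b$, then*
$$\sigma(u;\lambda)=-r\,e^{Q(u)}\,\partial_\tau\Phi(u,p)\big|_{p=b}.$$

To compare with [BL], take $g=2$ and a singular point at $(a,0)$. Let $\wp,\zeta,\tilde\sigma$ be the Weierstrass functions with $\wp'^2=4(\wp^3+\gamma_4\wp+\gamma_6)$. The normalization is
$$x=\wp(p)-\tfrac23a,\qquad y=-\tfrac12(x-a)\wp'(p).$$
Choose $b$ with $\wp(b)=\frac53a$. Then $\omega=dp/(\wp(p)-\wp(b))$ and $v:=\pi u=u_1-au_3$. Comparing periods and principal parts gives $\xi_{t(u)}=v\zeta(p)-\frac12u_3\wp'(p)$.

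For a node, the Corollary reads
$$-\sigma=\frac{e^{Q}}{\wp'(b)\,\tilde\sigma(b)}\Big(\tilde\sigma(b+v)\,e^{\frac12\wp'(b)u_3-\zeta(b)v}-\tilde\sigma(b-v)\,e^{-\frac12\wp'(b)u_3+\zeta(b)v}\Big).$$
This is Theorem 1 of [BL], where the exponent is
$$Q=-a\Big(\tfrac16u_1^2+\tfrac23a\,u_1u_3+\big(\tfrac12\gamma_4+\tfrac13a^2\big)u_3^2\Big).$$

For a cusp, $b$ is a half-period. With $\sigma_*(v)=e^{\zeta(b)v}\tilde\sigma(b-v)/\tilde\sigma(b)$, the Corollary gives
$$-\sigma=e^{Q}\Big(u_3\,\sigma_*(v)+\frac{2}{\wp''(b)}\big(\sigma_*'(v)+\wp(b)\,v\,\sigma_*(v)\big)\Big).$$
The remark on this case in the preprint [BL] records only the first summand. The second is needed: it supplies the term $-u_1^3/3$ in $-\sigma=u_3-u_1^3/3+\cdots$.
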